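\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Mills-type constants with small ratios]{Transcendency of Mills-type constants\\ with small ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given positive integers $C_1<C_2<\cdots$, let $\xi(C_k)$ be the least real number $\xi>1$ whose powers $\xi^{C_k}$ all have prime integer part. Suppose that the ratios $C_{k+1}/C_k$ are integers. Assuming the Density Hypothesis, Saito proved that $\xi(C_k)$ is transcendental if the ratios are eventually $3$. We prove this under the same hypothesis whenever the ratios are not eventually $2$, and we remove the hypothesis for all but countably many sequences. We also show that Schinzel's Hypothesis H implies the transcendency of Mills' constant $\xi(3^k)$, which we do not obtain unconditionally. Our methods reach some non-integral ratios as well. For example, the following numbers are unconditionally transcendental:
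\begin{itemize}
\item[(A)] $\xi(2^{k-\lfloor \alpha k\rfloor}3^{\lfloor \alpha k\rfloor})$ for every rational $\alpha\in(0,1)$;
\item[(B)] $\xi(3^k-1)$ and $\xi(3^k+1)$;
\item[(C)] $\xi(3^{k+n}+P(k))$ for every non-zero $P\in\Z[X]$ and every large $n$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

We write $\N$ for the set of positive integers, $\mathcal{P}$ for the set of primes, and $\lfloor x\rfloor$ for the integer part of $x$. A theorem of Mills \cite{Mills} from 1947 provides a real number $A>1$ with $\lfloor A^{3^k}\rfloor\in\mathcal{P}$ for all $k\in\N$. The least such $A$ is known as Mills' constant.

More generally, let $(C_k)_{k\ge1}$ be a sequence of positive integers, and put $c_1=C_1$ and $c_{k+1}=C_{k+1}/C_k$. If $c_{k+1}\ge2$ for all $k\in\N$, then
\[
\xi(C_k)=\min\{A>1\colon \lfloor A^{C_k}\rfloor\in\mathcal{P}\text{ for all }k\in\N\}
\]
exists by the work of Matom\"aki \cite{Matomaki}; see \cite[Theorem~1.3]{SaitoV}. We call $(C_k)_{k\ge1}$ a \emph{chain} if, moreover, every $c_k$ is an integer.

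The arithmetic nature of $\xi(C_k)$ is tied to primes in short intervals. We say that $\theta$ satisfies \eqref{dag} if, for some $d>0$ and all large $x$,
\begin{equation}\label{dag}\tag{$\dag$}
\#(\mathcal{P}\cap[x,x+x^\theta])\ge \frac{dx^\theta}{\log x}.
\end{equation}
This is known for $\theta=21/40$ by Baker, Harman, and Pintz \cite{BHP}, and a preprint of Li \cite{Li} gives every $\theta>0.52$. The Density Hypothesis (DH) asserts that the Riemann zeta function has $O_\epsilon(T^{2(1-\sigma)+\epsilon})$ zeros with real part at least $\sigma$ and imaginary part in $(0,T]$, uniformly for $1/2\le\sigma\le1$. By Ingham \cite{Ingham}, it gives \eqref{dag} for every $\theta\in(1/2,1)$. It follows from the Riemann Hypothesis (RH), but is not known to follow from the zero-free half-plane $\Re s>7/8$ announced in \cite{OpenAI}.

Saito and Takeda \cite{SaitoTakeda} proved that $\xi(C_k)$ is transcendental for chains with unbounded ratios. Saito then treated bounded ratios.

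\begin{theorem}[{\cite{SaitoM} and \cite[Theorem~1.7]{SaitoV}}]\label{Theorem:Saito}
Let $(C_k)_{k\ge1}$ be a chain, and let $\xi=\xi(C_k)$.
\begin{enumerate}
\item If $\limsup c_k\ge4$, then $\xi$ is transcendental. If $\limsup c_k=3$ and $\xi$ is algebraic, then some $\beta=\xi^{C_m}$ is a cubic Pisot number.
\item If $c_k=3$ for all large $k$ and $\xi$ is algebraic, then this can be arranged with $\beta$ totally real and with its other conjugates satisfying $|\beta_3|<-\beta_2\le\min(|\beta_3|^{17/23},\beta^{-17/40})$. Under DH this case does not occur.
\end{enumerate}
\end{theorem}

Thus Mills' constant is transcendental under DH. Part (2), however, concerns only countably many of the uncountably many chains with $\limsup c_k=3$. In all the others, both ratios $2$ and $3$ occur infinitely often. For those chains, even under RH, transcendency was known only when there are runs of $3$'s that are arbitrarily long compared with their position \cite[Theorem~2.8]{SaitoV}. The obstacle is that $\beta$ might be a unit with non-real conjugates. Such a unit corresponds to prime gaps of order $\sqrt{x}$, which RH is not known to exclude.

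Our main result covers every chain with $\limsup c_k=3$.

\begin{theorem}\label{Theorem:Main}
Let $(C_k)_{k\ge1}$ be a chain with $\limsup c_k=3$, and suppose that $\xi=\xi(C_k)$ is algebraic. Then there is $m\in\N$ such that $\beta=\xi^{C_m}$ is a cubic Pisot number with the following properties, where $\beta_2,\beta_3$ are its other conjugates and $|\beta_2|\ge|\beta_3|$.
\begin{enumerate}
\item[(i)] For every $\theta\in(1/2,21/40]$ satisfying \eqref{dag}, we have
\[
\beta^{-1/2}<|\beta_2|\le\beta^{3\theta-2}.
\]
\item[(ii)] Suppose that $c_k=2$ for infinitely many $k$. Then the norm of $\beta$ is divisible by $3$, and $\beta_2=|\beta_2|e^{2\pi i\phi}$ with $\phi$ irrational. For all $k\ge m$,
\[
c_{k+1}=\begin{cases}3&\text{if }\|(C_k/C_m)\phi-1/2\|<1/12,\\ 2&\text{otherwise.}\end{cases}
\]
\item[(iii)] Suppose that $c_k=3$ for all large $k$. Then $\beta$ is totally real, and there is $\varepsilon\in\{1,-1\}$ such that
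\[
\lfloor\xi^{C_k}\rfloor\equiv\varepsilon\pmod{3^{k-m}}\qquad\text{for all }k\ge m.
\]
The minimal polynomial of $\beta$ is congruent modulo $3$ to $(X-\varepsilon)(X^2+b)$ for some $b\in\Z$.
\end{enumerate}
\end{theorem}

Letting $\theta\to1/2$ in (i) and using Theorem~\ref{Theorem:Saito}(1), we extend Saito's conditional theorem to the whole range $\limsup c_k\ge3$.

\begin{theorem}\label{Theorem:DH}
Assume DH, or merely \eqref{dag} for every $\theta\in(1/2,1)$. Then $\xi(C_k)$ is transcendental for every chain whose ratios are not eventually $2$.
\end{theorem}

In \cite[Section~1]{SaitoV}, Saito asked whether transcendency can be proved for $\limsup c_k\le3$ with no assumption on the zeta function. By (ii), an exceptional chain whose ratios are not eventually constant is determined by $c_1,\ldots,c_m$ and the algebraic number $\beta$. There are only countably many such data, and only countably many chains with eventually constant ratios. This gives the following answer.

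\begin{theorem}\label{Theorem:Countable}
Unconditionally, $\xi(C_k)$ is transcendental for all but countably many chains.
\end{theorem}

For Mills' constant itself, (iii) shows that transcendency follows as soon as infinitely many of the primes $\lfloor\xi^{3^k}\rfloor$ are not $\pm1$ modulo $9$. We can also replace DH by a conjecture that makes no reference to zeros or to short intervals. Schinzel's \emph{Hypothesis H} \cite{SS} concerns finitely many polynomials in $\Z[X]$ that are irreducible over $\Q$ and have positive leading coefficients. It asserts that, if no prime divides all values of their product, then they are simultaneously prime at infinitely many positive integers.

\begin{theorem}\label{Theorem:H}
Assume Hypothesis H. Then $\xi(C_k)$ is transcendental for every chain whose ratios are eventually $3$. In particular, Mills' constant is transcendental unless DH and Hypothesis H are both false.
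\end{theorem}

We do not prove the transcendency of Mills' constant unconditionally, and we obtain nothing for $\xi(2^k)$. In case (iii) the primes tend to $\pm1$ in $\Z_3$, just as the Fermat numbers tend to $1$ in $\Z_2$; an analogy with Fermat numbers was already drawn in \cite{SaitoI}. The difficulty disappears when the exponents $3^k$ are perturbed, as (B) and (C) below show.

\begin{theorem}\label{Theorem:Examples}
The following numbers are transcendental\textup{:}
\begin{enumerate}
\item[(A)] $\xi(2^{k-\lfloor\alpha k\rfloor}3^{\lfloor\alpha k\rfloor})$, for every rational number $\alpha\in(0,1)$\textup{;}
\item[(B)] $\xi(r3^k-1)$ and $\xi(r3^k+1)$, for every $r\in\N$ coprime to $26$\textup{;}
\item[(C)] $\xi(3^{k+n}+P(k))$, for every non-zero $P\in\Z[X]$ and every integer $n\ge n_0(P)$.
\end{enumerate}
\end{theorem}

For comparison, \cite[Theorem~1.9 and Corollary~2.7]{SaitoV} give the transcendency of $\xi(r3^k-1)$ for $r\ge4.003\times10^{14}$, and for smaller $r$ under RH.

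\begin{notation}
We write $\{x\}=x-\lfloor x\rfloor$, and $\|x\|$ for the distance from $x$ to $\Z$. Euler's function is $\varphi$, the $3$-adic valuation is $v_3$, and $\zeta_n=e^{2\pi i/n}$. A Pisot number is a real algebraic integer $\beta>1$ whose other conjugates have modulus less than $1$. If $\beta$ is a cubic Pisot number with conjugates $\beta_1=\beta,\beta_2,\beta_3$, we put
\[
T(n)=\beta_1^n+\beta_2^n+\beta_3^n\in\Z\qquad(n\in\N).
\]
When $(C_k)_{k\ge1}$ is given, $\xi=\xi(C_k)$ and $p_k=\lfloor\xi^{C_k}\rfloor$. Note that $p_1<p_2<\cdots$.
\end{notation}

\section{Two classes of sequences and Proof of Theorem~\ref{Theorem:Examples}}

The examples are special cases of two unconditional theorems.

\subsection{Ratios with long repetitions}

\begin{theorem}\label{Theorem:Repetition}
Let $(C_k)_{k\ge1}$ be a chain whose ratios are not eventually constant. Suppose that for every $W\in\N$ there are integers $0\le i<j$ with
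\[
c_{i+h}=c_{j+h}\qquad\text{for all }1\le h\le Wj.
\]
Then $\xi(C_k)$ is transcendental.
\end{theorem}

Taking $j=i+1$ at the start of a long run of $3$'s recovers \cite[Theorem~2.8]{SaitoV}. Theorem~\ref{Theorem:Repetition} also applies to every eventually periodic sequence of ratios that is not eventually constant, since a single pair $(i,j)$ then works for all $W$.

\begin{proof}[Proof of \textup{(A)} in Theorem~\ref{Theorem:Examples}]
The ratios are periodic and take both values $2$ and $3$, so Theorem~\ref{Theorem:Repetition} applies.
\end{proof}

\subsection{Perturbations of Mills' exponents}

\begin{theorem}\label{Theorem:Perturbation}
Let $r\in\N$, and let $P\in\Z[X]$ be non-zero. If $P$ is constant, suppose that $\gcd(r,26)=1$. Let $(C_k)_{k\ge1}$ be a sequence of positive integers such that
\begin{enumerate}
\item[(P1)] $c_{k+1}\ge2$ for all $k\in\N$\textup{;}
\item[(P2)] every term divides some later term\textup{;}
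\item[(P3)] $C_k=r3^k+P(k)$ for all large $k$.
\end{enumerate}
Then $\xi(C_k)$ is transcendental.
\end{theorem}

\begin{lemma}\label{Lemma:Return}
Let $r,k,N\in\N$ and $P\in\Z[X]$, and suppose that $v_3(N)\le v_3(r)+k$. If $j\ge k$ and $j\equiv k\pmod{N\varphi(N)}$, then $r3^j+P(j)\equiv r3^k+P(k)\pmod N$.
\end{lemma}

\begin{proof}
Clearly $P(j)\equiv P(k)\pmod N$. Write $N=3^eN'$ with $3\nmid N'$. Then $3^e$ divides $r3^k$, and $N'$ divides $3^{j-k}-1$ by Euler's theorem.
\end{proof}

\begin{proof}[Proof of \textup{(B)} and \textup{(C)} in Theorem~\ref{Theorem:Examples}]
In (B), condition (P1) is immediate. Since $3\nmid C_k$, Lemma~\ref{Lemma:Return} with $N=C_k$ gives (P2).

In (C), let $r=3^n$, with $n$ so large that $|P(k)|\le3^{k+n}/5$ for all $k\in\N$. Then $C_{k+1}\ge\frac{12}{5}3^{k+n}\ge2C_k$. Also $0<C_k<3^{k+n+1}$, so $v_3(C_k)\le k+n$, and Lemma~\ref{Lemma:Return} again gives (P2). In both cases we conclude by Theorem~\ref{Theorem:Perturbation}.
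\end{proof}

Section~\ref{Section:Auxiliary} collects the tools. We prove Theorem~\ref{Theorem:Main} in Section~\ref{Section:Main}, and Theorems~\ref{Theorem:Repetition}, \ref{Theorem:Perturbation}, and \ref{Theorem:H} in Sections~\ref{Section:Repetition}, \ref{Section:Perturbation}, and \ref{Section:H}, respectively.

\section{Auxiliary results}\label{Section:Auxiliary}

\subsection{Reduction to cubic Pisot numbers}

Our starting point is a special case of a result of Saito. It rests on Matom\"aki's construction and on a theorem of Corvaja and Zannier \cite{CZ}, in a form due to Dubickas \cite{Dub22}.

\begin{proposition}[{\cite[Proposition~3.1]{SaitoV}}]\label{Proposition:Reduction}
Let $\theta\in(1/2,21/40]$ satisfy \eqref{dag}. Let $(C_k)_{k\ge1}$ be positive integers with $c_{k+1}\ge2$ for all $k$ and $\limsup c_k=3$, and put $I=\{k\in\N\colon c_{k+1}\ge5/2\}$. Suppose that each $C_m$ divides $C_k$ for some $k\in I$ with $k>m$. If $\xi$ is algebraic, then there is $g\in\N$ such that $\xi^g$ is a cubic Pisot number and, for all large $k\in I$,
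\begin{gather}
g\mid C_k,\qquad p_k=\Tr(\xi^{C_k}),\label{eq:trace}\\
\{\xi^{C_k}\}\le p_k^{1-(1-\theta)c_{k+1}}.\label{eq:fractional}
\end{gather}
\end{proposition}

\begin{proof}
No $\xi^{C_m}$ is an integer, since otherwise some $p_k$ would be a perfect power. Hence the cited proposition applies with $\epsilon=5/2-1/(1-\theta)$. It gives \eqref{eq:trace} and \eqref{eq:fractional} with a Pisot number $\xi^g$ whose degree lies between $2$ and $1+40/17<4$. In degree $2$, it also says that $C_k/g$ is prime for all large $k\in I$, which our divisibility assumption rules out.
\end{proof}

\subsection{Lemmas for cubic Pisot numbers}

In this subsection $\beta$ is any cubic Pisot number.

\begin{lemma}\label{Lemma:Conjugates}
For every $n\in\N$, the number $\beta^n$ is a cubic Pisot number, and $\beta_i/\beta_j$ is not a root of unity if $i\ne j$. If $\beta_2=|\beta_2|e^{2\pi i\phi}$ is not real, then $\phi$ is irrational, and there is $\kappa>0$ such that $\|n\phi\|\ge(2n)^{-\kappa}$ for all $n\in\N$.
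\end{lemma}

\begin{proof}
The number $\beta^n$ differs from its conjugate $\beta_2^n$. So it is irrational, it generates the cubic field $\Q(\beta)$, and $\beta_1^n,\beta_2^n,\beta_3^n$ are distinct. In the non-real case $\beta_2/\beta_3=e^{4\pi i\phi}$, so $\phi$ is irrational.

By Baker's theorem \cite[Theorem~3.1]{Baker}, a non-zero linear form in fixed logarithms of algebraic numbers, with integer coefficients of size at most $B\ge2$, has modulus at least $B^{-O(1)}$. We apply this to $2\pi i(n\phi-a)=n\log(\beta_2/|\beta_2|)-2a\log(-1)$, where $a$ is the integer nearest to $n\phi$.
\end{proof}

\begin{lemma}\label{Lemma:Congruence}
Let $p$ be a prime and $n,n'\in\N$. Then $T(pn)\equiv T(n)\pmod p$. If $n'\equiv n\pmod{p^6-1}$, then $T(n')\equiv T(n)\pmod p$.
\end{lemma}

\begin{proof}
Modulo $p$, the minimal polynomial of $\beta$ has three roots $x_1,x_2,x_3\in\F_{p^6}$, counted with multiplicity, and $T(n)$ reduces to $x_1^n+x_2^n+x_3^n$. Hence $T(pn)\equiv T(n)^p\equiv T(n)$. For the second claim, note that $x_i^{n'}=x_i^n$.
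\end{proof}

\section{Proof of Theorem~\ref{Theorem:Main}}\label{Section:Main}

Let $(C_k)_{k\ge1}$ be a chain with $\limsup c_k=3$, and assume that $\xi$ is algebraic. Apply Proposition~\ref{Proposition:Reduction} with $\theta=21/40$, take a large $m\in I$, and put
\[
\beta=\xi^{C_m},\qquad B_k=C_k/C_m\quad(k\ge m).
\]
Then $\beta$ is a cubic Pisot number by Lemma~\ref{Lemma:Conjugates}. As $m$ is large, we may assume that
\begin{itemize}
\item $p_m>3$ and $|\beta_3|\le|\beta_2|<1/2$;
\item $c_{k+1}\in\{2,3\}$ for all $k\ge m$, and $p_k=T(B_k)$ whenever $k\ge m$ and $c_{k+1}=3$;
\item if the ratios are eventually $3$, then $c_{k+1}=3$ for all $k\ge m$.
\end{itemize}
Let $\delta_k=\beta_2^{B_k}+\beta_3^{B_k}$, so that $\xi^{C_k}=T(B_k)-\delta_k$ and $|\delta_k|<1$.

Proposition~\ref{Proposition:Reduction} says nothing about the indices with $c_{k+1}=2$. A parity argument supplies the missing information.

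\begin{lemma}\label{Lemma:Parity}
For every $k\ge m$, we have $p_k=T(B_k)$ and $\delta_k=-\{\xi^{C_k}\}\le0$.
\end{lemma}

\begin{proof}
Since $|\delta_k|<1$, the prime $p_k$ is either $T(B_k)$ or $T(B_k)-1$. Let $j\ge k$ be the least index with $c_{j+1}=3$. Then $B_j=2^{j-k}B_k$, and Lemma~\ref{Lemma:Congruence} gives
\[
T(B_k)\equiv T(B_j)=p_j\equiv1\pmod2.
\]
As $p_k$ is odd, it equals $T(B_k)$.
\end{proof}

Following \cite[Section~10]{SaitoV}, we read the sign of $\delta_k$ as a condition on the argument of $\beta_2$. Because the condition now holds at every index, it determines the ratios.

\begin{lemma}\label{Lemma:Dynamics}
The number $\beta_2$ is non-real if and only if $c_k=2$ for infinitely many $k$. In that case, write $\beta_2=|\beta_2|e^{2\pi i\phi}$ and $y_k=\|B_k\phi-1/2\|$. Then for every $k\ge m$, we have $0<y_k<1/4$ and
\begin{equation}\label{eq:dynamics}
\begin{cases}
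y_k<1/12\ \text{ and }\ y_{k+1}=3y_k&\text{if }c_{k+1}=3,\\
y_k>1/8\ \text{ and }\ y_{k+1}=1/2-2y_k&\text{if }c_{k+1}=2.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
If $\beta_2$ is real, then so is $\beta_3$, and $\delta_k\le0$ forces every $B_k$ to be odd. Thus $c_{k+1}=3$ for all $k\ge m$.

Suppose that $\beta_2$ is not real. Then
\begin{equation}\label{eq:cos}
\delta_k=2|\beta_2|^{B_k}\cos(2\pi B_k\phi)=-2|\beta_2|^{B_k}\cos(2\pi y_k).
\end{equation}
Since $\delta_k\le0$ and $\phi$ is irrational, we have $0<y_k<1/4$ for all $k\ge m$. Now $B_k\phi\equiv1/2\pm y_k\pmod1$. If $c_{k+1}=3$, then $y_{k+1}=\|3y_k\|$. As $3y_k<3/4$ and $y_{k+1}<1/4$, this forces $y_{k+1}=3y_k$ and $y_k<1/12$. If $c_{k+1}=2$, then $y_{k+1}=1/2-2y_k$, and $y_{k+1}<1/4$ gives $y_k>1/8$. This proves \eqref{eq:dynamics}.

If the ratios were eventually $3$, then \eqref{eq:dynamics} would make $y_k$ unbounded. So the ratio $2$ occurs infinitely often.
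\end{proof}

The next lemma removes the units mentioned in the introduction.

\begin{lemma}\label{Lemma:Norm}
If $c_k=2$ for infinitely many $k$, then $3$ divides $\beta_1\beta_2\beta_3$.
\end{lemma}

\begin{proof}
Suppose not. Then the minimal polynomial $f$ of $\beta$ has only non-zero roots modulo $3$. We shall find $k\ge m$ with $3\mid T(B_k)$, which contradicts $T(B_k)=p_k>3$.

If $f$ is reducible modulo $3$, its roots lie in $\F_9^\times$. Then $T(B_k)\equiv1+1+1\equiv0\pmod3$ as soon as $8\mid B_k$.

Otherwise, $f$ has a root $x\in\F_{27}\setminus\F_3$, and $T(n)$ reduces to $\mathrm{tr}(x^n)$, where $\mathrm{tr}$ is the trace from $\F_{27}$ to $\F_3$. The element $x^2$ has order $13$. A root $z$ of the irreducible polynomial $X^3-X-1\in\F_3[X]$ has norm $z^{13}=1$ and trace $0$. Since $2$ is a primitive root modulo $13$, we have $z=x^{2^a}$ for some $a\ge1$. The exponent of $2$ in $B_k$ starts at $0$, is unbounded, and grows by at most $1$ at each step. Hence $B_k=2^a3^e$ for some $k$ and $e$. By Lemma~\ref{Lemma:Congruence},
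\[
T(B_k)\equiv T(2^a)\equiv\mathrm{tr}(z)=0\pmod3.\qedhere
\]
\end{proof}

For eventually constant ratios, we use the periodicity of $T(n)$ modulo one of its own prime values, as in \cite{Dub02} and \cite[Section~8]{SaitoV}. The comparison of valuations below is modelled on Schinzel's proof that $2^{2^n}+a$ is composite infinitely often when $a\ne1$; see \cite{Sierpinski}.

\begin{lemma}\label{Lemma:3adic}
If the ratios are eventually $3$, then the congruences in Theorem~\ref{Theorem:Main}\textup{(iii)} hold.
\end{lemma}

\begin{proof}
Let $n\ge0$ and $p=p_{m+n}=T(3^n)$. If $v_3(p^6-1)\le n$, then $3^j\equiv3^n\pmod{p^6-1}$ for some $j>n$. By Lemma~\ref{Lemma:Congruence}, $p$ then divides the larger prime $T(3^j)$, which is absurd. Since $v_3(p^6-1)=v_3(p^2-1)+1$, it follows that $p\equiv\pm1\pmod{3^n}$. The sign $\varepsilon$ can be taken independent of $n$, because $T(3^n)\equiv T(1)\pmod3$.

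Let $e_1,e_2,e_3$ be the elementary symmetric functions of $\beta_1^9,\beta_2^9,\beta_3^9$. They are congruent modulo $3$ to those of $\beta_1,\beta_2,\beta_3$. In the identity
\[
T(27)=e_1^3-3(e_1e_2-e_3),
\]
both $T(27)$ and $e_1=T(9)$ are congruent to $\varepsilon$ modulo $9$. Hence $e_3\equiv\varepsilon e_2\pmod3$, and the minimal polynomial of $\beta$ is congruent to $(X-\varepsilon)(X^2+e_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:Main}]
Parts (ii) and (iii) follow from Lemmas~\ref{Lemma:Conjugates} and \ref{Lemma:Dynamics}--\ref{Lemma:3adic}. It remains to prove (i).

If $\beta_2$ is real, then $|\beta_2|>|\beta_3|$ by Lemma~\ref{Lemma:Conjugates}, so $\beta|\beta_2|^2>|\beta_1\beta_2\beta_3|\ge1$. If $\beta_2$ is not real, then $\beta|\beta_2|^2=|\beta_1\beta_2\beta_3|\ge3$ by Lemmas~\ref{Lemma:Dynamics} and \ref{Lemma:Norm}. This gives the lower bound.

For the upper bound, let $k$ be large with $c_{k+1}=3$. Then $|\delta_k|\ge|\beta_2|^{B_k}/2$. This follows from $|\beta_2|>|\beta_3|$ in the real case, and from \eqref{eq:cos} and $y_k<1/12$ in the non-real case. By Lemma~\ref{Lemma:Parity} and \eqref{eq:fractional} for the given $\theta$,
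\[
|\beta_2|^{B_k}\le2\{\xi^{C_k}\}\le2\lfloor\beta^{B_k}\rfloor^{3\theta-2}.
\]
Taking $B_k$-th roots and letting $k\to\infty$, we get $|\beta_2|\le\beta^{3\theta-2}$.
\end{proof}

\section{Long repetitions: Proof of Theorem~\ref{Theorem:Repetition}}\label{Section:Repetition}

Assume that $\xi$ is algebraic. By Theorem~\ref{Theorem:Saito}(1), the ratios eventually lie in $\{2,3\}$, and by assumption both values occur infinitely often. We use the notation of Section~\ref{Section:Main}.

Let $W>m$, and let $i<j$ be as in the theorem. Put $s=i+m$, $t=j+m$, and $H=Wj-m$. Then $c_{s+h}=c_{t+h}$ for $1\le h\le H$. By \eqref{eq:dynamics}, each of these $H$ steps multiplies the distance between the two orbits by $2$ or $3$. Hence
\[
|y_s-y_t|\le2^{-H}|y_{s+H}-y_{t+H}|\le2^{-H}.
\]
Since $B_k\phi\equiv1/2\pm y_k\pmod1$, one of the integers $n=B_t\pm B_s$ satisfies $\|n\phi\|\le2^{-H}$. As $1\le n\le2\cdot3^j$, Lemma~\ref{Lemma:Conjugates} gives
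\[
Wj-m\le\kappa\log_2(4\cdot3^j)\le4\kappa j.
\]
Thus $W\le m+4\kappa$, which is false for large $W$. \qed

\section{Perturbed exponents: Proof of Theorem~\ref{Theorem:Perturbation}}\label{Section:Perturbation}

Assume that $\xi$ is algebraic. We have $c_k\to3$, so $I$ contains all large integers. By (P2), every term divides arbitrarily late terms. Proposition~\ref{Proposition:Reduction} therefore provides a cubic Pisot number $\beta=\xi^g$ such that, for all large $k$,
\[
B_k:=C_k/g\in\N\qquad\text{and}\qquad p_k=T(B_k).
\]
We fix an embedding of $\overline{\Q}\subset\mathbb{C}$ into $\overline{\Q}_3$. All limits in this section are $3$-adic.

\begin{lemma}\label{Lemma:Limit}
We have $p_k^2\to1$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $k$ be large and $N=g(p_k^6-1)$. If $v_3(N)\le k$, then Lemma~\ref{Lemma:Return} gives $j>k$ with $B_j\equiv B_k\pmod{p_k^6-1}$. Then $p_k\mid p_j$ by Lemma~\ref{Lemma:Congruence}, which is impossible. Hence $v_3(p_k^2-1)\ge k-v_3(g)$.
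\end{proof}

\subsection{The case of non-constant $P$}

We use Skolem's method. Let $J$ be the set of $i$ for which $\beta_i$ is a $3$-adic unit, and choose $Q\in\N$ with $\beta_i^Q\equiv1\pmod9$ for all $i\in J$. Fix a large $k$, and put $H=gQ\varphi(gQ)$. By Lemma~\ref{Lemma:Return},
\[
z_n=\frac{C_{k+nH}-C_k}{gQ}
\]
is an integer for every $n\in\N$. The function
\[
\Phi(z)=\sum_{i\in J}\beta_i^{B_k}\exp\bigl(z\log(\beta_i^Q)\bigr)
\]
is given by a power series converging on $\Z_3$, and $p_{k+nH}-\Phi(z_n)\to0$ as $n\to\infty$.

Fix $x\in\N$, and let $n=x+3^j$ with $j\to\infty$. Then $z_n$ tends to $(P(k+xH)-C_k)/(gQ)\in\Z_3$. By Lemma~\ref{Lemma:Limit}, $\Phi$ takes the value $1$ or $-1$ at this point. Since $P$ is not constant, we get infinitely many such points as $x$ varies.

By Strassmann's theorem, a non-zero power series converging on $\Z_3$ has only finitely many zeros there. So $\Phi$ is identically equal to some $\varepsilon\in\{1,-1\}$, and
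\[
\sum_{i\in J}\beta_i^{B_k}(\beta_i^Q)^z-\varepsilon\cdot1^z=0\qquad(z=0,1,2,3).
\]
The numbers $1,\beta_1^Q,\beta_2^Q,\beta_3^Q$ are distinct, so this contradicts the non-vanishing of the Vandermonde determinant.

\subsection{The case of constant $P$}

Let $P=s\ne0$, and fix a large $k_1$. The integer $g$ divides $C_{k_1+1}-C_{k_1}=2r3^{k_1}$ and $3C_{k_1}-C_{k_1+1}=2s$. The two quotients $2r3^{k_1}/g$ and $2s/g$ have the same parity, since their sum is $2B_{k_1}$. Let $h=1$ if they are even, and $h=2$ if they are odd. Put $a=hr3^{k_1}/g$ and $b=hs/g$. Then $a$ and $b$ are non-zero integers, and, since $\gcd(r,26)=1$,
\[
\gcd(a,26)=\gcd(b,h)=1,\qquad hB_k=a3^{k-k_1}+b\quad(k\ge k_1).
\]

Let $f$ be the minimal polynomial of $\beta$, and let $L$ be its splitting field. Put $E=\Q(\zeta_{16})$ if $f$ is reducible modulo $3$, and $E=\Q(\zeta_{52})$ otherwise. The residues $\overline{\beta}_i$ lie in $\F_9$ in the first case and in $\F_{27}$ in the second.

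Choose any $\alpha_i$ with $\alpha_i^h=\beta_i$. Its residue lies in $\F_{3^{12}}$, and is zero or has order dividing $16$ or $52$, respectively. Hence $\omega_i=\lim_{n\to\infty}\alpha_i^{a3^{12n}}$ exists, has the same residue as $\alpha_i^a$, and is zero or a root of unity in $E$. Letting $k=k_1+12n\to\infty$ in $p_k=\sum_i\alpha_i^{hB_k}$ and using Lemma~\ref{Lemma:Limit}, we obtain an identity between algebraic numbers:
\begin{equation}\label{eq:limit}
\omega_1\alpha_1^b+\omega_2\alpha_2^b+\omega_3\alpha_3^b=\varepsilon\in\{1,-1\}.
\end{equation}

We claim that $\alpha_1,\alpha_2,\alpha_3\in EL$. An automorphism of $\overline{\Q}$ over $EL$ can only change the signs of the terms in \eqref{eq:limit}, and the non-zero terms whose signs change must sum to zero. Clearly there cannot be exactly one such term. There cannot be exactly two, by Lemma~\ref{Lemma:Conjugates}, nor three, as $\varepsilon\ne0$. So every term lies in $EL$. Some $\omega_i$ is non-zero, and for this $i$ we get $\alpha_i\in EL$ because $\gcd(b,h)=1$. The claim follows since $EL/\Q$ is normal.

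\medskip
\noindent\underline{Case 1: $f$ is irreducible over $E$.}
There is $\sigma\in\Gal(EL/E)$ of order $3$ with $\sigma(\beta_i)=\beta_{i+1}$, where indices are taken modulo $3$. We may choose the $\alpha_i$ so that $\sigma(\alpha_i)=\alpha_{i+1}$. Then \eqref{eq:limit} gives $\sum_i\omega_i\alpha_{i+t}^b=\varepsilon$ for $t=0,1,2$. For either primitive cube root of unity $\rho$, we multiply by $\rho^t$ and sum over $t$ to obtain
\[
\Bigl(\sum_{i=1}^3\rho^{-i}\omega_i\Bigr)\Bigl(\sum_{j=1}^3\rho^j\alpha_j^b\Bigr)=0.
\]
The $\alpha_j^b$ are not all equal, so the second factor is non-zero for at least one $\rho$. Since $\rho\notin E$, it follows that $\omega_1=\omega_2=\omega_3$. Thus the residues $\overline{\beta}_i^{\,a}$ coincide. As $\gcd(a,26)=1$, the map $x\mapsto x^a$ is injective on $\F_9$ and on $\F_{27}$. Hence the $\overline{\beta}_i$ coincide, and $3$ divides every $T(n)$. This contradicts the primality of $p_k$.

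\medskip
\noindent\underline{Case 2: $f$ is reducible over $E$.}
The abelian field $E$ then contains $\beta$. Therefore $E=\Q(\zeta_{52})$, the polynomial $f$ is irreducible modulo $3$, and $L=\Q(\beta)$ is the cubic subfield of $\Q(\zeta_{13})$.

If $h=2$, then $\sqrt{\beta}$ is a real element of the abelian field $E$, and so it is totally real. Hence $\beta_2,\beta_3>0$ and $T(B_k)>\xi^{C_k}\ge p_k$, a contradiction.

So $h=1$, and $\alpha_i^b\in L$. The residues $\overline{\beta}_i^{\,a}$ are the three conjugates of an element of $\F_{27}\setminus\F_3$. Up to order and sign, the $\omega_i$ are therefore $\zeta,\zeta^3,\zeta^9$ for a primitive $13$th root of unity $\zeta$. By \eqref{eq:limit}, the numbers $1,\zeta,\zeta^3,\zeta^9$ are linearly dependent over $L$. Applying the four automorphisms of $\Q(\zeta)$ over $L$, we find that
\[
\det(\zeta^{uv})_{u\in\{0,1,3,9\},\ v\in\{1,5,8,12\}}=0.
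\]
However, by a theorem of Chebotarev (see \cite{SL}), every minor of $(\zeta_p^{uv})_{0\le u,v<p}$ is non-zero when $p$ is prime. This contradiction completes the proof of Theorem~\ref{Theorem:Perturbation}. \qed

\section{Hypothesis H: Proof of Theorem~\ref{Theorem:H}}\label{Section:H}

Assume Hypothesis H. Suppose that the ratios of a chain are eventually $3$ and that $\xi$ is algebraic. By Section~\ref{Section:Main}, there is a cubic Pisot number $\beta$ such that the numbers $T(3^k)$, $k\ge0$, are distinct primes greater than $3$. We shall find a prime that divides infinitely many of them.

Let $L$ be the normal closure of $\Q(\beta)$, and consider the Galois extension
\[
E=L(\zeta_{31},\beta_1^{1/31},\beta_2^{1/31},\beta_3^{1/31})
\]
of $\Q$. Let $S$ be the set of primes that ramify in $E$ or are at most $5[E:\Q]$. It contains $2$, $3$, $5$, and $31$. Define the irreducible polynomials
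\[
R(X)=\frac{X^2+X+1}{93},\qquad U(X)=\frac{R(X)-1}{6}=\frac{X^2+X-92}{558}.
\]
We look for primes $q$ with a prescribed Frobenius element in $E$ such that $R(q)$ and $U(q)$ are prime. The primality of $U(q)$ will control the order of $3$ modulo $R(q)$; this way of using Hypothesis H goes back to \cite{SS}.

\begin{lemma}\label{Lemma:Seed}
There are an element $\sigma\in\Gal(E/\Q)$ of order $3$, non-trivial on $L$, and a prime $q_0\notin S$ having $\sigma$ as a Frobenius element, such that $R(q_0)$ and $U(q_0)$ are integers with no prime factor in $S$.
\end{lemma}

\begin{proof}
Identify $\Gal(\Q^{\mathrm{ab}}/\Q)$ with $\prod_\ell\Z_\ell^\times$ through its action on roots of unity. Define $b=(b_\ell)$ by $b_5=-1$, $b_{31}=5$, and $b_\ell=1$ for all other primes $\ell$. The values of $(R,U)$ at $1$, $-1$, and $5$ are
\[
\Bigl(\frac1{31},-\frac5{31}\Bigr),\qquad\Bigl(\frac1{93},-\frac{46}{279}\Bigr),\qquad\Bigl(\frac13,-\frac19\Bigr).
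\]
Hence $R(b_\ell)$ and $U(b_\ell)$ are $\ell$-adic units for every $\ell$. We first extend $b$, after a modification if necessary, to an automorphism $\tau$ of $L\Q^{\mathrm{ab}}$ that has order $3$ on $L$.

Suppose that $[L:\Q]=6$. Every $b_\ell$ is a square, so $b$ is trivial on the quadratic field $L\cap\Q^{\mathrm{ab}}$, and $\tau$ exists.

Suppose that $[L:\Q]=3$. The prime $3$ is unramified in $L$, since otherwise it would divide every $T(n)$. So the conductor of $L$ is a product of distinct primes congruent to $1$ modulo $3$. If $b$ is non-trivial on $L$, take $\tau=b$. Otherwise $31$ does not divide the conductor, because $5$ is not a cube modulo $31$. Choose a prime $\ell$ dividing the conductor, and replace $b_\ell$ by a non-cube unit at which $R$ and $U$ are units. For $\ell=7$ we may take $b_7=3$. For $\ell\ge13$ there are at least eight non-cubes modulo $\ell$, while $RU$ has at most four roots. The modified $b$ is non-trivial on $L$, and we take $\tau=b$.

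Since $5$ has order $3$ modulo $31$, the restriction of $\tau$ to $L(\zeta_{31})$ has order $3$. The group $V=\Gal(E/L(\zeta_{31}))$ is a $31$-group, so this restriction lifts to an element $\sigma\in\Gal(E/\Q)$ of order $3$. By Kummer theory, $\Gal(L(\zeta_{31})/L)$ acts on $V$ through the cyclotomic character, which is non-trivial. Thus $V$ lies in the commutator subgroup of $\Gal(E/L)$, and $E\cap L\Q^{\mathrm{ab}}=L(\zeta_{31})$.

Therefore $\sigma$ and $\tau$ have a common extension. By the Chebotarev density theorem, there is a prime $q_0\notin S$ with Frobenius element $\sigma$ that is as close as we wish to $b_\ell$ in $\Z_\ell$ for every $\ell\in S$. This proves the lemma.
\end{proof}

\begin{lemma}\label{Lemma:Primes}
There are infinitely many primes $q$ having $\sigma$ as a Frobenius element for which $R(q)$ and $U(q)$ are prime.
\end{lemma}

\begin{proof}
Let $F$ be the fixed field of $\sigma$, let $\mathcal{O}$ be its ring of integers, and let $d=[F:\Q]\ge10$. The field $F$ contains $\sqrt{-31}$, so it has no real places. It has a prime ideal $\mathfrak{q}_0$ of norm $q_0$ whose Artin symbol in the cyclic extension $E/F$ is $\sigma$.

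The group $\mathfrak{q}_0^{-1}/\Z$ is free of rank $d-1$. It has a basis $e_1,\ldots,e_{d-1}$ such that $q_0e_1,e_2,\ldots,e_{d-1}$ is a basis of $\mathcal{O}/\Z$. The set $e_1+\Z e_2+\cdots+\Z e_{d-1}$ is not covered by finitely many proper subspaces of $F/\Q$. Hence there is $w\in\mathfrak{q}_0^{-1}\setminus\mathcal{O}$ with $F=\Q(w)$ whose class in $\mathfrak{q}_0^{-1}/\Z$ is primitive.

Let $M$ be a high power of the product of the primes in $S$. For $y\in\N$, put
\[
\gamma=M(y+w),\qquad Q(X)=q_0N_{F/\Q}(1+\gamma X).
\]
The coefficients of $1+(y+w)X$ generate $\mathfrak{q}_0^{-1}$. By Gauss's lemma, $Q\in q_0+MX\Z[X]$. Thus $Q$, $R\circ Q$, and $U\circ Q$ have integer coefficients and positive leading coefficients. We check the remaining conditions of Hypothesis H.

\medskip
\noindent\underline{No fixed prime divisor.}
No prime in $S$ divides a value of the three polynomials, by Lemma~\ref{Lemma:Seed} and the choice of $M$. Let $\ell\notin S$ be prime. If $\ell\ne q_0$, then $\gamma$ gives a non-zero element of the reduced ring $\mathcal{O}/\ell\mathcal{O}$, by the primitivity of $w$. This element is not nilpotent, so $Q$ is non-constant modulo $\ell$. If $\ell=q_0$, the same is true because the coefficient $q_0\Tr_{F/\Q}(\gamma)$ is prime to $q_0$. Indeed, $\gamma$ has valuation $-1$ at the degree one prime $\mathfrak{q}_0$ and is integral elsewhere. In both cases the product of the three polynomials is non-zero modulo $\ell$ and has degree at most $5d<\ell$. So $\ell$ is not a fixed divisor.

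\medskip
\noindent\underline{Irreducibility.}
The polynomial $Q$ is irreducible because $F=\Q(\gamma)$. Let $\Psi(A,B)=q_0N_{F/\Q}(A+Bw)$, a binary form with distinct linear factors, and let $\rho$ be a root of $R$ or $U$. The projective curve $\Psi(A,B)=\rho Z^d$ is smooth, so $\Psi(A,B)-\rho$ is absolutely irreducible. The same holds for
\[
\Psi(1+MXY,MX)-\rho,
\]
since the substitution becomes an isomorphism after inverting $X$, and the value at $X=0$ is $q_0-\rho\ne0$. Up to a constant, each of $R(\Psi(1+MXY,MX))$ and $U(\Psi(1+MXY,MX))$ is thus a product of two conjugate, non-proportional, absolutely irreducible factors. So both are irreducible over $\Q$. By Hilbert's irreducibility theorem, we can choose $y\in\N$ such that $R\circ Q$ and $U\circ Q$ are irreducible.

\medskip
Hypothesis H now gives infinitely many $n\in\N$ for which $q=Q(n)$, $R(q)$, and $U(q)$ are prime. The integral ideal $(1+n\gamma)\mathfrak{q}_0$ has norm $q$, so it is a prime ideal of degree one. The conductor of $E/F$ divides $M$, so by Artin reciprocity this ideal has Artin symbol $\sigma$. Hence $\sigma$ is a Frobenius element of $q$.
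\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:H}]
Take a large prime $q$ as in Lemma~\ref{Lemma:Primes}, and put $r=R(q)$ and $t=U(q)$. Then
\[
q^2+q+1=93r,\qquad r=6t+1.
\]
As $r\equiv7\pmod{12}$, the number $3$ is a quadratic non-residue modulo $r$, so its order is even. As $r>3^6$, its order is divisible by $t$. Moreover, $q$ has order $3$ modulo $r$. Therefore
\begin{equation}\label{eq:generate}
\text{$3$ and $q$ generate $(\Z/r\Z)^\times$.}
\end{equation}

Reduce modulo a prime of $E$ above $q$ with Frobenius element $\sigma$. The residue field is $\F_{q^3}$, and $\sigma$ permutes $\beta_1,\beta_2,\beta_3$ cyclically. So $T(n)$ reduces to the trace of $\overline{\beta}^{\,n}$ from $\F_{q^3}$ to $\F_q$. By the definition of $E$, the residue $\overline{\beta}$ is a $31$st power in $\F_{q^3}$. Since $q$ is large and the $\beta_i^3$ are distinct, we have $\overline{\beta}^{\,3}\notin\F_q$. Hence the class $x$ of $\overline{\beta}^{\,3}$ is a non-trivial $93$rd power in the cyclic group $G=\F_{q^3}^\times/\F_q^\times$ of order $93r$. It therefore generates the subgroup $G_0$ of order $r$.

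Let $D\subset G$ be the set of classes of trace zero, which is Singer's difference set \cite{Singer}. It has $q+1$ elements, and $\#(D\cap zD)=1$ for every $z\ne1$, because two distinct lines in a projective plane meet in one point. It follows that $|\sum_{z\in D}\chi(z)|^2=q$ for every non-trivial character $\chi$ of $G$. Summing over the characters of $G/G_0$, we obtain
\[
\#(D\cap G_0)\ge\frac{q+1-92\sqrt q}{93}>0.
\]

Since $1\notin D$, we have $x^n\in D$ for some $n$ prime to $r$. By \eqref{eq:generate}, we may take $n=3^kq^j$ with $k,j\ge0$. The trace is invariant under the $q$-th power map, so $x^{3^k}\in D$. This remains true if $k$ is increased by any multiple of $r-1$. Thus $q$ divides $T(3^{k+1})$ for infinitely many $k$. As these numbers are distinct primes, we have a contradiction, and $\xi$ is transcendental.
\end{proof}

\end{document}
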